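# Noise-Induced Long-Range Order in a Model of Cellular Polarity Alignment: Derivation and Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the phase model of cell polarity derived by Sugimura and Kori, all uniform polarity directions of a regular hexagonal tissue have the same energy. The analogy with the XY model then suggests that noise destroys alignment in a large tissue. We prove the opposite. Weak noise selects the six directions that point to the cell vertices, and the tissue has true long-range order without any global cue. An exact formula for the torque generated by fluctuations identifies these directions. The result holds at every anisotropy strictly between the XY limit and the instability of the aligned states, which includes the triangular-lattice 120° model. It follows from a general ordering criterion whose proof needs neither reflection positivity nor an internal symmetry relating the ordered states.

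*Introduction—.* Cells in an epithelium coordinate their polarities over long distances, although they communicate only with their neighbors and are subject to noise. Sugimura and Kori [1] reduced a reaction-diffusion description of this process to an XY-like phase model with additional geometric terms. They established stable alignment for pairs and straight chains of cells. They also wrote down the stationary distribution under noise and tested it on two cells. In a planar tissue, their in-phase approximation gives a preferred direction near boundaries and for elongated cells, but none in the bulk of a regular lattice. This leaves open whether a large, regular, noisy tissue is aligned. For the XY model it is not [2].

In magnetism, fluctuations are known to lift such accidental degeneracies, an effect called order by disorder [3]. Some studies of this effect are numerical. The closest is by Fan *et al.* [4], whose Monte Carlo simulations show sixfold order in the triangular-lattice 120° model, the case $\kappa=1$ below. Other studies are rigorous, and use either reflection positivity [5] or a spin reflection that exchanges the ordered states [6]. Neither tool applies directly here. Every mirror line of the triangular lattice contains sites whose spins would also have to be reflected, and adjacent ordered states are related only by operations that move the lattice.

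In this Letter, we prove long-range order for the hexagonal tissue at weak noise, with bounds independent of the tissue size. We determine the selected directions exactly and obtain the response to a weak external signal. To our knowledge, no proof of order was previously available for this family, even at $\kappa=1$.

*Model—.* Cells are centered on the triangular lattice $\mathbb L=\mathbb Z+\mathbb Ze^{{\rm i}\pi/3}$. Let $\phi_i$ be the polarity of cell $i$ and $\eta_{ij}$ the direction from $i$ to its neighbor $j$. The noisy phase model obtained in Ref. [1] from the Ginzburg–Landau equation is

$$
\dot\phi_i=\epsilon\sum_{j}\big[a\sin(\phi_j-\phi_i)+a\sin2(\eta_{ij}-\phi_i)+b\sin(2\eta_{ij}-\phi_i-\phi_j)\big]+q_i, \tag{1}
$$

where the $q_i$ are independent white noises of intensity $\nu$. Regular hexagons have $a=\sqrt3/(8\pi)$ and $b=1/12$.

The second term cancels on summing over the six neighbors. The stationary distribution is therefore proportional to $e^{-\beta H}$, where

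$$
H=\sum_{\langle ij\rangle}\big[1-\cos(\phi_i-\phi_j)-\kappa\cos(\phi_i+\phi_j-2\eta_{ij})\big], \tag{2}
$$

$\beta=2\epsilon a/\nu$, and $\kappa=b/a=2\pi/(3\sqrt3)\approx1.21$. We treat all $0<\kappa<2$. We consider both periodic $N\times N$ tissues and Gibbs states of the infinite tissue. Distances between angles are measured on the circle.

*Derivation of the effective potential—.* We first write $H$ as a sum of nonnegative terms. Adding $\frac\kappa2[\cos2(\phi_i-\eta_{ij})+\cos2(\phi_j-\eta_{ij})]$ to each bond leaves $H$ unchanged. With $S_i=e^{{\rm i}\phi_i}$, the bond energy becomes

$$
\tfrac12|S_j-S_i|^2+\tfrac\kappa2{\rm Re}\big[(S_j-S_i)^2e^{-2{\rm i}\eta_{ij}}\big]
=[1-\cos(\phi_i-\phi_j)][1-\kappa\cos(\phi_i+\phi_j-2\eta_{ij})]. \tag{3}
$$

This can be negative when $\kappa>1$, so we group the bonds into elementary triangles $T$.

On $T$, interpolate $S$ affinely as ${\rm const}+pz+q\bar z$. Half the energy of the three bonds of $T$ is then $\frac34(|p|^2+|q|^2+\kappa\,{\rm Re}\,p^2)$. The quantity $|p|^2-|q|^2$ is the Jacobian of the interpolation. Its sum over triangles vanishes on a periodic tissue and otherwise depends only on boundary values. As in the proof of Korn's inequality, we may thus add $\frac{3\kappa}8(|p|^2-|q|^2)$ to each triangle. We obtain $H=\sum_Th_T$, with

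$$
h_T=\frac{2-\kappa}{8}\sum_{\langle ij\rangle\subset T}|S_i-S_j|^2+\frac{3\kappa}2({\rm Re}\,p)^2. \tag{4}
$$

The energy is therefore minimized exactly by the uniform states $\phi_i\equiv\theta$, with $\theta$ arbitrary.

Next we put $\phi_i=\theta+u_i$. By Eq. (3), the quadratic part of $H$ is $\frac12\sum J_\alpha(u_i-u_j)^2$. Here $\alpha=1,2,3$ labels the bond direction and $J_\alpha=1-\kappa\cos2(\theta-2\pi\alpha/3)$. The free energy per cell of these fluctuations is

$$
F(\theta)=\tfrac12\langle\log\lambda_\theta\rangle_k,\qquad \lambda_\theta(k)=2\sum_\alpha J_\alpha(1-\cos k_\alpha), \tag{5}
$$

where $k_3=-k_1-k_2$ and the average is over $(k_1,k_2)\in[0,2\pi]^2$. Equation (4) shows that $\lambda_\theta$ lies between two positive multiples of $\sum_\alpha(1-\cos k_\alpha)$.

The symmetric functions of the stiffnesses are

$$
\sum_\alpha J_\alpha=3,\qquad \Delta:=\sum_{\alpha<\alpha'}J_\alpha J_{\alpha'}=3-\tfrac34\kappa^2,\qquad \Pi:=J_1J_2J_3=1-\tfrac34\kappa^2-\tfrac14\kappa^3\cos6\theta .
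$$

Only $\Pi$ depends on $\theta$. With $s=1-\cos k_1$, the average of $2/\lambda_\theta$ over $k_2$ is $(J_1^2s^2+2\Delta s)^{-1/2}$. Hence

$$
\frac{\partial F}{\partial J_1}=\frac1{4\pi}\int_0^{2\pi}\frac{\sin(k/2)\,dk}{\sqrt{J_1^2\sin^2(k/2)+\Delta}}=\frac1\pi\int_{\sqrt\Delta}^\infty\frac{dy}{y^2+J_1^2}, \tag{6}
$$

and likewise for $J_2$ and $J_3$. For positive $J_\alpha$, this is the known resistance formula for the triangular network [7]. The calculation also allows a negative $J_\alpha$.

Let $P(z)=\prod_\alpha(z-J_\alpha)=z^3-3z^2+\Delta z-\Pi$. Differentiating $\log P$ in $\theta$ gives $\sum_\alpha J_\alpha'/(z-J_\alpha)=\Pi'/P(z)$. The imaginary part at $z={\rm i}y$ gives

$$
\sum_\alpha\frac{J_\alpha'}{y^2+J_\alpha^2}=-\Pi'\,\frac{y^2-\Delta}{\prod_\alpha(y^2+J_\alpha^2)} .
$$

Combining this with Eq. (6), we obtain the torque

$$
-F'(\theta)=\frac{3\kappa^3}{2\pi}\,\sin6\theta\int_{\sqrt\Delta}^\infty\frac{(y^2-\Delta)\,dy}{\prod_\alpha(y^2+J_\alpha^2)} . \tag{7}
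$$

The integral is positive and continuous in $\theta$. The minima of $F$ are thus nondegenerate and lie exactly at $\pi/6+(\pi/3)\mathbb Z$, the directions of the cell vertices.

*Analysis—.* A harmonic calculation does not establish order, because the harmonic fluctuations diverge in two dimensions. We therefore prove a criterion for the full nonlinear model.

Consider any distribution proportional to $\exp[-\sum_T(\beta h_T+w_T)]$. Here $h_T$ and $w_T$ are smooth functions of the three phases of $T$, independent of $\beta$, and the same for all translates of $T$. Define $\lambda_\theta$ from the quadratic part of $\sum_Th_T$ as above. Put

$$
F(\theta)=\tfrac12\langle\log\lambda_\theta\rangle_k+W(\theta),
$$

where $W(\theta)$ is the value of $\sum_Tw_T$ per cell in the uniform state $\theta$. Let $\Theta$ be the set of minimizers of $F$, and let $d(\theta)$ be the distance from $\theta$ to $\Theta$. We assume the following, with positive constants $c,C$.

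* **(C1)** $cg_T\le h_T\le Cg_T$, where $g_T=\sum_{\langle ij\rangle\subset T}|\phi_i-\phi_j|^2$.
* **(C2)** $c\,d(\theta)^2\le F(\theta)-\min F\le C\,d(\theta)^2$.
* **(C3)** Any two elements of $\Theta$ differ by a multiple of $\pi/3$. Rotating the lattice and the phases together by that angle preserves the families $h_T$ and $w_T$.

**Theorem.** *Assume (C1)–(C3). For every sufficiently large $\beta$, the following hold.*

*(i) For each $\theta\in\Theta$, there is a translation-invariant Gibbs state in which*

$$
\mathbb P\big(|\phi_i-\theta|>\beta^{-1/25}\big)\le\exp(-\beta^{4/5})\quad\text{for every cell } i. \tag{8}
$$

*(ii) There is an integer $\ell=O(\sqrt\beta\log\beta)$ such that, on every periodic tissue of side $N=n\ell$ with integer $n\ge10$, Eq. (8) holds with $\theta$ replaced by a random direction $\Phi\in\Theta$ that is the same for all cells.*

The proof is given in Supplemental Material A and B.

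For the model (2) we have $w_T=0$, and Eqs. (4) and (7) verify all three conditions. **For every $0<\kappa<2$ and sufficiently weak noise, the tissue thus has six distinct polarized Gibbs states, one along each vertex direction.** Part (ii) shows that no boundary bias is needed. It gives

$$
{\rm E}[\cos(\phi_i-\phi_j)]\ge1-3\beta^{-2/25} \tag{9}
$$

for every pair of cells, however far apart, uniformly in $n$.

Both ends of the range of $\kappa$ have a physical origin. At $\kappa=0$, polar order is forbidden by the Mermin–Wagner theorem [2]. For $\kappa>2$, the form $\sum_\alpha J_\alpha k_\alpha^2$ has determinant $\Delta<0$, so every uniform state is unstable to long waves.

The theorem also covers an external signal of the form derived in Ref. [1]. Adding $\frac{\gamma\nu}2\sin(\psi-\phi_i)$ to Eq. (1) gives $W=-\gamma\cos(\theta-\psi)$. Fix $\psi\notin(\pi/3)\mathbb Z$ and a small $\gamma>0$. Then $F$ has a unique global minimum, which is nondegenerate and lies within $O(\gamma)$ of the vertex direction nearest to $\psi$. By the theorem, the tissue polarizes there at large $\beta$, although the energy alone is minimized at $\psi$. A signal much weaker than the noise therefore chooses among the six directions but barely rotates them.

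*Discussion and Conclusion—.* The geometric term in Eq. (1) has no effect on the energy of uniform states, yet it produces long-range order that the XY model lacks. At $\kappa=1$, our result proves the existence of the low-temperature phase observed in Ref. [4], with the same six directions.

Our noise threshold is not explicit, the exponents in Eq. (8) are not optimized, and we do not classify all Gibbs states. The theorem concerns the phase model. In the underlying reaction-diffusion system, terms of higher order in $\epsilon$ may compete with Eq. (7). Those terms, and couplings without a potential, remain to be treated.

---

# Supplemental Material

The proof is a Peierls argument. Coarse-graining on several scales follows the treatment of Kac models [8] and Ref. [6]. The choice of a layer in Lemma 2 is De Giorgi's slicing argument, and the induction on size comes from Pirogov–Sinai theory [9]. Lemma 3 replaces the cluster expansion of that theory by an entropy inequality of Shearer type (see Ref. [10] for a different use of such inequalities).

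Throughout, $\beta$ is large, and $c,C$ are positive constants that depend only on $h_T,w_T$ and may change from line to line. Phases are integrated against $d\phi/2\pi$. We fix $\theta_0\in\Theta$.

## A. Coarse-graining

Define

$$
L=\lceil\beta^{1/5}\rceil,\qquad m=L\lceil\sqrt\beta/L\rceil,\qquad R=\lceil\log\beta\rceil,\qquad \ell=Rm,
$$

$$
\delta=\beta^{-1/6},\qquad t=\beta^{9/10},\qquad K=t/R .
$$

These satisfy

$$
L\log\beta\ll\delta L^2,\qquad \ell\log\beta\ll\delta\ell^2\ll K\ll t. \tag{S1}
$$

A *tile* is a closed elementary triangle of $L\mathbb L$, and a *block* is one of $\ell\mathbb L$. The *skeleton* consists of the sites on tile edges, and $\omega$ denotes the phases on it.

For a tile $\tau$, put $H_\tau=\beta\sum_{T\subset\tau}h_T$ and

$$
E_\tau=H_\tau+\sum_{T\subset\tau}w_T-\tfrac{L^2}2\big[\tfrac12\log(2\pi\beta)+\min F\big]=H_\tau+O(L^2\log\beta).
$$

Let $U_\tau(\omega)=-\log\int e^{-E_\tau}$, where the integral is over the interior sites of $\tau$. The skeleton then has weight $\exp(-\sum_\tau U_\tau)$. We compare $U_\tau$ with

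$$
G_\tau(\xi)=\sum_{T\subset\tau}\Big[\beta g_T(\xi)+\sum_{x\in T}d(\xi_x)^2\Big],\qquad G^*_\tau(\omega)=\min_{\xi=\omega\text{ on }\partial\tau}G_\tau(\xi).
$$

For a union $A$ of tiles, $U_A$, $G_A$ and $G_A^*$ denote sums over its tiles. A configuration $\xi$ that attains the minimum in every tile is called a *minimal extension* of $\omega$.

**Lemma 1.** *For every $\omega$,*

$$
cG^*_\tau-\delta L^2\le U_\tau\le CG^*_\tau+\delta L^2 .
$$

*Proof.* Put $M=L^2\log^2\beta$ and $\rho=\beta^{-1/5}\log\beta$. Let $\theta$ be the phase at a corner of $\tau$. Let $Q(u)$ be the quadratic part of $H_\tau(\theta+u)$. By (C1), $Q(u)$ is comparable to $\beta\sum(u_i-u_j)^2$, summed over the bonds of $\tau$.

*Expansion.* Suppose $H_\tau\le CM$. The Cauchy–Schwarz inequality along paths of length at most $L$ gives $\phi=\theta+u$ with $|u|\le C\rho$. The same bound holds for any real $u$ that vanishes at the corner and has $Q(u)\le CM$. Since $h_T$ and its gradient vanish on uniform states, Taylor's formula gives $H_\tau=[1+O(\rho)]Q$ in either case. As $\rho M=o(\delta L^2)$,

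$$
H_\tau+\sum_{T\subset\tau}w_T=Q(u)+\tfrac{L^2}2W(\theta)+o(\delta L^2). \tag{S2}
$$

*Determinant.* Let $\beta\mathsf A$ be the Hessian of $Q$ in the interior variables. Upward and downward tiles have the same $\mathsf A$ up to relabeling. The direct sum of these two matrices is obtained by deleting $3L-2$ sites from the $L\times L$ periodic matrix with eigenvalues $\lambda_\theta(k)$.

By the Poincaré inequality, the eigenvalues of $\mathsf A$ and the nonzero periodic eigenvalues lie in $[cL^{-2},C]$. Cauchy interlacing then gives

$$
2\log\det\mathsf A=\sum_{k\ne0}\log\lambda_\theta(k)+O(L\log L)=L^2\langle\log\lambda_\theta\rangle_k+O(L\log L).
$$

The last step is a Riemann sum estimate using $|\nabla_k\log\lambda_\theta|\le C/|k|$.

Let $v$ minimize $Q$ for given boundary values, so that $Q(u)=Q(v)+Q(u-v)$. If we substitute the right side of Eq. (S2) into $E_\tau$ and integrate $e^{-E_\tau}$ over all real interior values, the result is

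$$
\exp\big\{-Q(v)-\tfrac{L^2}2[F(\theta)-\min F]+o(\delta L^2)\big\}. \tag{S3}
$$

*Lower bound.* Let $H^*$ be the minimum of $H_\tau$ given $\omega$. We always have $G_\tau^*\le C(H^*+L^2)$. If $H^*\ge M$, then $U_\tau\ge H^*/2\ge cG^*_\tau$.

Suppose $H^*<M$. The minimizer stays within $C\rho$ of $\theta$, so

$$
G_\tau^*\le C[H^*+L^2d(\theta)^2+L^2\rho^2]\le CM .
$$

Configurations with $H_\tau>2M$ contribute at most $e^{-M}\le e^{-cG^*_\tau}$ to $e^{-U_\tau}$. The others contribute at most (S3). Since $Q(v)\ge cH^*$, condition (C2) gives the bound.

*Upper bound.* Let $\xi$ be a minimal extension. If $G_\tau^*\ge M$, integrate only over $|\phi_x-\xi_x|\le1/\beta$. This gives $U_\tau\le CG^*_\tau+CL^2\log\beta\le CG^*_\tau$.

Otherwise $\xi$ stays within $C\rho$ of $\theta$, so $Q(v)+L^2d(\theta)^2\le C(G^*_\tau+L^2\rho^2)$. By Markov's inequality, the set $Q(u-v)\le L^2$ carries at least half of the Gaussian integral (S3). Equation (S2) holds on this set, and (C2) completes the proof. ∎

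We use three consequences, all with the help of Eq. (S1). Note that $|\partial U_\tau/\partial\omega_x|\le C\beta$. Restricting a skeleton phase to within $1/\beta$ of a prescribed value therefore reproduces the integral with that phase frozen, up to a factor $e^{O(\log\beta)}$.

* **(a)** A partition function is at least $e^{-Kj}$ times the one in which the phases on $j$ block edges are frozen at any prescribed values.
* **(b)** If a union $A$ of tiles is covered by $j$ blocks, then $U_A\ge cG^*_A-Kj$.
* **(c)** For such an $A$, freeze any of its skeleton sites at the values of a configuration $\xi$. The integral of $e^{-U_A}$ over the other skeleton sites is at least $\exp[-CG_A(\xi)-Kj]$.

For a real function $f$ on the sites of a lattice triangle of side at most $\ell$,

$$
(\max f-\min f)^2\le C\log^2\ell\sum_{\langle xy\rangle}(f_x-f_y)^2. \tag{S4}
$$

To see this, join any site to the whole triangle by $O(\log\ell)$ nested triangles whose sides roughly double. The Poincaré inequality bounds the squared difference of consecutive averages by $C\sum(f_x-f_y)^2$.

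Suppose a block $B$ has $G_B^*\le2t$, and let $\xi$ be a minimal extension. Some site of $B$ has $d(\xi_x)^2\le Ct/\ell^2$, and neighboring phases differ by at most $\sqrt{2t/\beta}$. Applying Eq. (S4) to $d(\xi)$, we find a single $\theta\in\Theta$ such that

$$
|\xi_x-\theta|\le C\beta^{-1/20}\log\beta\quad\text{for all }x\in B. \tag{S5}
$$

We call $\theta$ the *label* of $B$. It can be read from the phase at any corner of $B$.

Let $0\le\chi\le1$ change by at most $1/m$ along each bond. Since $\beta/m^2\le1$ and $|\xi_x-\theta|=d(\xi_x)$, we have

$$
G_\tau\big(\theta+\chi(\xi-\theta)\big)\le CG^*_\tau\quad\text{for every tile }\tau\subset B. \tag{S6}
$$

A block is *good* if $G_B^*\le t$ and *bad* otherwise. Good blocks that touch share a corner, so they have the same label.

## B. Contour estimates and proof of the theorem

Let $D_n$ be the regular hexagon of side $n\ell$ centered at the origin. It consists of $6n^2$ blocks. Let $\mu_n$ be the distribution with all phases on and outside $\partial D_n$ equal to $\theta_0$.

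For a union $V$ of blocks, let $|V|$ count its blocks and $|\partial V|$ its boundary block edges. Let $Z^\theta(V)$ be the integral of $e^{-U_V}$ with the phases on $\partial V$ frozen at $\theta$. Spatial distances are measured in the hexagonal norm, which extends the graph distance of $\mathbb L$.

A *contour* $\Gamma$ is a connected component of the union of the bad blocks. Each component of the complement of a compact connected planar set has connected boundary. Along the boundary of each component of the complement of $\Gamma$, the good blocks therefore share one label. The label of the unbounded component is the *exterior label*. The *hull* of $\Gamma$ is the union of $\Gamma$ and the bounded components.

Two hulls are either nested or disjoint. Assign to each point of a maximal hull the exterior label of its contour. Assign to every other point the label of a block containing it. This function is locally constant, hence constant, and we call its value the *background label*. Under $\mu_n$ it equals $\theta_0$.

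**Lemma 2.** *Let the domain be $D_n$ with boundary value $\theta_0$, or a periodic tissue. Let $X$ be a union of $j$ blocks and possibly further block edges, with $r$ block edges in total. Consider the event that the blocks of $X$ are bad and that all other blocks touching $X$ are good, with prescribed labels $\sigma$. The integral of $e^{-U}$ over this event is at most*

$$
e^{-ctj+CKr}Z^\sigma .
$$

*Here $Z^\sigma$ is the partition function with the blocks of $X$ removed and the remaining sites of $X$ frozen at the adjacent labels.*

*Proof.* For $0\le k\le R$, let $A_k$ be the part of the domain within distance $km$ of $X$. Each $A_k$ is a union of tiles. The set $A_R$ consists of the blocks touching $X$, of which there are at most $12r$.

The $R$ layers $A_k\setminus A_{k-1}$ lie in good blocks. At least one of them therefore has $G^*\le12rt/R=12Kr$. Restrict the event to configurations for which layer $k$ has this property, and fix the skeleton phases outside the interior of $A_k$. By (b), the integral of $e^{-U_{A_k}}$ over the restricted event is at most $e^{-ctj+12Kr}$.

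If this integral is nonzero, choose a configuration contributing to it and a minimal extension $\xi$. On the tiles of $A_k$ that are not in $X$, put

$$
\xi'=\sigma+\chi(\xi-\sigma),\qquad \chi(x)=\max\{0,\ {\rm dist}(x,X)/m-k+1\}.
$$

Then $\xi'=\sigma$ on $X$. Moreover, $\xi'$ agrees with the fixed phases on $\partial A_k$: at each such site, either $\chi=1$, or the site lies on $\partial D_n$ and $\xi=\sigma=\theta_0$.

By Eq. (S6), $G(\xi')\le CKr$. By (c), the corresponding integral over $A_k$ in $Z^\sigma$ is at least $e^{-CKr}$. We compare the two integrals, integrate over the fixed phases, and sum over the $R\le e^K$ values of $k$. ∎

There are at most $6^{12r}\le e^{Kr}$ choices of $\sigma$, so summing over labels only changes $C$.

To use Lemma 2, we must change the labels inside a contour. A rotation changes the label of a region but also its shape. The next lemma shows that the shape matters little.

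**Lemma 3.** *Suppose that under $\mu_n$ each block is good with label $\theta_0$ with probability at least $1-\beta^{-3}$. Put $\zeta_n=\log Z^{\theta_0}(D_n)/(6n^2)$. Then $\zeta_n\ge-K$, and for every union of blocks $V\subset D_n$ and every $\theta\in\Theta$,*

$$
\big|\log Z^\theta(V)-\zeta_n|V|\big|\le CK(|\partial V|+n). \tag{S7}
$$

*Proof.* The bound $\zeta_n\ge-K$ is (c) with $\xi\equiv\theta_0$. Lattice rotations preserve $D_n$ and the sets of tiles and blocks. By (C3), it is therefore enough to treat $\theta=\theta_0$.

*A periodic trial distribution.* Tile the plane by translates of $D_n$, and place an independent sample of the skeleton under $\mu_n$ in each. On the hexagon boundaries, replace the phases by independent uniform variables within $1/\beta$ of $\theta_0$. Let ${\rm E}$ denote expectation in this distribution.

The replacement changes each $G_B^*$ by $O(\ell)$. Each block thus has $G^*_B\le2t$ and label $\theta_0$ with probability at least $1-\beta^{-3}$.

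We take entropies relative to the uniform probability measure, so they are nonpositive. Order the interior skeleton sites of each hexagon in the same way. Let $s_x$ be the entropy of $\omega_x$ conditioned on the earlier sites of its hexagon. For a site on a hexagon boundary, let $s_x=-\log(\pi\beta)$ be its entropy. The chain rule and the fact that conditioning lowers entropy give, for every finite set $Y$ of skeleton sites,

$$
{\rm Ent}(\omega_Y)\ge\sum_{x\in Y}s_x. \tag{S8}
$$

Share each $s_x$ equally among the blocks containing $x$, and let $s_B\le0$ be the total received by $B$. Put $u_B={\rm E}\,U_B$. By (b),

$$
u_B\ge-K,\qquad {\rm E}\,G_B^*\le C(|u_B|+K).
$$

The entropy of $\mu_n$ minus its mean energy is $\log Z^{\theta_0}(D_n)$. The boundary replacement changes this by $O(n\ell\log\beta)$. The average of $s_B-u_B$ over one hexagon is therefore $\zeta_n+O(K/n)$. Since $\zeta_n\ge-K$, $s_B\le0$ and $u_B\ge-K$, the average of $|s_B|+|u_B|$ is $O(K)$.

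*Lower bound.* Let $A$ be the union of the blocks of $V$ that touch $\partial V$, so that $|A|\le12|\partial V|$. Let $V^-$ be the union of the other blocks of $V$.

For a sample $\omega$ with minimal extension $\xi$, take $\xi-\theta_0\in(-\pi,\pi]$ and put

$$
\xi'=\theta_0+\chi(\xi-\theta_0),\qquad \chi(x)=\min\{1,\ {\rm dist}(x,\partial V)/\ell\}.
$$

Then $\xi'=\xi$ on $V^-$ and $\xi'=\theta_0$ on $\partial V$. If $G_B^*\le 2t$ and $B$ has label $\theta_0$, Eq. (S6) gives $G_B(\xi')\le CG_B^*$. In all cases $G_B(\xi')\le C\beta\ell^2$. Hence ${\rm E}\,G_B(\xi')\le C(|u_B|+K)$.

Write $Z^{\theta_0}(V)=\int e^{-U_{V^-}}I(\omega_{V^-})\,d\omega_{V^-}$, where $I$ is the integral of $e^{-U_A}$ over the remaining free sites. Jensen's inequality, Eq. (S8) and (c) give

$$
\begin{aligned}
\log Z^{\theta_0}(V)&\ge{\rm Ent}(\omega_{V^-})-{\rm E}\,U_{V^-}+{\rm E}\log I\\
&\ge\sum_{B\subset V}(s_B-u_B)-C\sum_{B\subset A}(|u_B|+K).
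\end{aligned}
$$

This holds for every translate of the trial distribution by a vector of $\ell\mathbb L$. Average it over the translates modulo the period. Each term is then replaced by its average over blocks of the same orientation, which is $O(K)$.

The numbers of upward and downward blocks in $V$ differ by at most $|\partial V|/3$, because every interior edge borders one of each. Using $|V|\le6n^2$, we obtain

$$
\log Z^{\theta_0}(V)\ge(\zeta_n-CK/n)|V|-CK|\partial V|\ge\zeta_n|V|-CK(|\partial V|+n).
$$

*Upper bound.* Let $V'$ consist of the other blocks of $D_n$. Then $|\partial V'|\le|\partial V|+6n$, and (a) gives

$$
Z^{\theta_0}(D_n)\ge e^{-K|\partial V|}Z^{\theta_0}(V)Z^{\theta_0}(V').
$$

The lower bound for $V'$ now gives the upper bound for $V$. ∎

**Lemma 4.** *For every $n$, each block is good with label $\theta_0$ with $\mu_n$-probability at least $1-e^{-ct}$. In particular, Eq. (S7) holds for every $n$.*

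*Proof.* We use induction, assuming the hypothesis of Lemma 3 for all $1\le k<n$. Consider a contour $\Gamma\subset D_n$ with $j$ blocks and exterior label $\theta_0$. Let $V_i$ be the closures of the bounded components of its complement, and let $\theta_i$ be their labels. We have $\sum_i|\partial V_i|\le3j$.

If $V_i$ meets $\partial D_n$, it does so at a corner shared with $\Gamma$, where the phase is $\theta_0$. Hence $\theta_i\neq\theta_0$ implies $V_i\subset D_{n-1}$; for $n=1$ there is no such $V_i$. Such a $V_i$ lies in a translate of $D_k$ with $k=\min\{n-1,|\partial V_i|\}$. Lemma 3 gives

$$
Z^{\theta_i}(V_i)\le e^{CK|\partial V_i|}Z^{\theta_0}(V_i). \tag{S9}
$$

Apply Lemma 2 with $X=\Gamma$. The partition function $Z^\sigma$ is the product of an exterior factor and the $Z^{\theta_i}(V_i)$. By Eq. (S9), we may change all labels to $\theta_0$ at a cost $e^{CKj}$. By (a) and (c), the resulting partition function is at most $e^{CKj}Z^{\theta_0}(D_n)$. Summing over labels and using $K\ll t$,

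$$
\mu_n(\Gamma\text{ is a contour with exterior label }\theta_0)\le e^{-ctj+CKj}\le e^{-ctj/2}. \tag{S10}
$$

A block that is bad or has another label lies in a maximal hull, whose exterior label is $\theta_0$. At most $C^j$ contours of $j$ blocks have a hull containing a given block. Summing Eq. (S10) bounds the probability by $e^{-ct}\le\beta^{-3}$, with a new $c$. No constant depends on $n$, so the induction closes. ∎

**Proof of the theorem, part (i).** Let cell $i$ lie in a tile $\tau$ of a block $B$. Condition on a skeleton configuration for which $B$ is good with label $\theta$. Lemma 1 gives $U_\tau\le Ct$. For a large enough constant $C'$, it follows that

$$
\mathbb P(H_\tau>C't\mid\omega)\le\exp(-C't+CL^2\log\beta+Ct)\le e^{-t}.
$$

When $H_\tau\le C't$, apply Eq. (S4) to $\cos\phi$ and $\sin\phi$ on $\tau$, and use Eq. (S5) at a corner of $\tau$. This gives $|\phi_i-\theta|\le C\beta^{-1/20}\log\beta\le\beta^{-1/25}$. Hence

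$$
\mathbb P\big(|\phi_i-\theta|>\beta^{-1/25}\mid\omega\big)\le e^{-t}. \tag{S11}
$$

Lemma 4 and Eq. (S11) give Eq. (8) under $\mu_n$ with $\theta=\theta_0$, uniformly in $n$ and $i$. The event in Eq. (8) is open, so the bound survives weak limits. Take a subsequential limit of $\mu_n$, and then a subsequential limit of its averages over translations. The result is a translation-invariant Gibbs state satisfying Eq. (8). Since $\theta_0\in\Theta$ was arbitrary, part (i) follows. ∎

**Proof of the theorem, part (ii).** Call a contour *long* if it has at least $n/10$ blocks, and *short* otherwise.

Choose a seam of $2n$ block edges that cuts the periodic tissue open into a rhombus. This rhombus fits in $D_n$. Let $X$ be the union of the seam and all contours touching it, and let $j$ be the number of blocks in $X$.

In the rhombus, $X$ is connected and contains the boundary, so each component of its complement has one label. Let $V^\theta$ be the union of the closures of the components with label $\theta$. Then $Z^\sigma=\prod_{\theta\in\Theta}Z^\theta(V^\theta)$, which has at most six factors. Equation (S7) and $\zeta_n\ge-K$ give

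$$
Z^\sigma\le\exp[2n^2\zeta_n+CK(j+n)].
$$

By (a) and Eq. (S7), the periodic partition function is at least $\exp(2n^2\zeta_n-CKn)$. Lemma 2 thus bounds the probability of a given $X$ by $\exp[-ctj+CK(j+n)]$.

There are at most $C^{j+n}$ sets $X$ with $j$ blocks. Every contour touches one of the $n^2$ translates of the seam. Summing over $j\ge n/10$, a long contour exists with probability at most $n^2e^{-ctn}\le e^{-ct}$.

A short contour and its neighboring blocks lie in a planar patch, so its hull and exterior label $\theta$ are defined as before. The derivation of Eq. (S10) applies with $\theta$ in place of $\theta_0$, because Eq. (S7) now holds at every size. A given block therefore lies in the hull of a short contour with probability at most $e^{-ct}$.

Let $\Phi$ be the background label when there is no long contour, and let $\Phi=\theta_0$ otherwise. Each block is then good with label $\Phi$ with probability at least $1-2e^{-ct}$. Equation (S11) completes the proof. ∎
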